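\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=2.5cm,left=2cm,right=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{{\sc Condition}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Limit laws for long hidden words]{De Jong's CLT and the limit laws of long hidden words}
\author{Claude}
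\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Janson and Szpankowski (2021) that the number of occurrences of a word of length $m=o(n)$ as a subsequence of a random text of length $n$ is always asymptotically normal or log-normal. Normality holds for all words if $m=o(n^{1/3}(\log n)^{2/3})$, and this condition is sharp, including the logarithm. For typical words, normality persists for $m=o(n^{2/3})$, while at the scale $n^{2/3}$ the limit is the partition function of the continuum directed polymer. The proofs rest on the multivariate functional de Jong CLT.
\end{abstract}
\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}

A word $w=w_1\cdots w_m$ is {\it hidden} in a text $\xi_1\cdots\xi_n$ if it occurs there as a subsequence, at positions that need not be consecutive. The number $Z$ of such occurrences is a basic statistic in pattern matching \cite{FSV}. Up to an explicit factor, it is also the probability that a deletion channel turns the input $\xi$ into the output $w$ \cite{DSV}. In that application the length of the word grows with the length of the text.

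\smallskip

For a random text and a fixed word, Flajolet, Szpankowski and Vall\'ee \cite{FSV} proved that $Z$ is asymptotically normal. Janson and Szpankowski \cite{JS} extended this to all words with $m=o(n^{1/3})$, and to $m=o(n^{1/2})$ under additional assumptions on the word. For a word consisting of one repeated letter, they found a normal regime and a log-normal regime. This led them to the following conjecture: {\it for every sequence of words with $m=o(n)$, the count $Z$ is asymptotically normal or asymptotically log-normal.} When $m=o(n^{1/2})$ one has $Z/\E Z\to1$ and the two alternatives coincide, so the conjecture predicts normality for all such words.

\smallskip

The CLTs of \cite{JS} are obtained by showing that the linear term dominates the Hoeffding decomposition of $Z$. The aim of this paper is to study what happens when it does not. Our tool is the fourth moment principle of de Jong \cite{dJ87,dJ90}, in the multivariate and functional form due to D\"obler, Kasprzak and Peccati \cite{DKP}: under a Lindeberg-type condition, one fourth moment per component yields a joint Brownian limit for degenerate $U$-statistics of distinct orders.

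\smallskip

Theorems \ref{thm:clt} and \ref{thm:counter} locate the exact length at which normality for all words breaks down, and thereby refute the conjecture. Theorem \ref{thm:typical} shows that at the length $n^{2/3}$ the conjecture fails for {\it almost all} words.

\subsection{Setup and main theorems}

Fix an alphabet $\A$ with $q\geq2$ letters and a probability vector $(p_a)_{a\in\A}$ with positive entries. The letters $\xi_1,\dotsc,\xi_n$ of the text are independent with this law. The word $w\in\A^m$ and its length $m\geq1$ may depend on $n$, and limits are taken as $n\to\infty$. We set
\[
Z:=\#\{1\leq i_1<\dots<i_m\leq n:\ \xi_{i_j}=w_j\text{ for all }j\},\qquad
Y:=\frac{Z}{\binom nm\prod_{j=1}^m p_{w_j}},
\]
so that $\E Y=1$. We call a sequence $(X_n)$ {\bf asymptotically normal} if $(X_n-a_n)/b_n$ converges in law to $N(0,1)$ for some $a_n\in\R$ and $b_n>0$. We call it {\bf asymptotically log-normal} if $(\log X_n)$ is asymptotically normal, with $\log 0=-\infty$.

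The following two conditions describe the two sides of the threshold.

\begin{condition}[Below the threshold]\label{c:below}
$m=o\bigl(n^{1/3}(\log n)^{2/3}\bigr)$.
\end{condition}

\begin{condition}[At or above the threshold]\label{c:above}
There is $c>0$ such that $m\geq c\,n^{1/3}(\log n)^{2/3}$ for all large $n$, and $m=o(n^{1/2}/\log n)$.
\end{condition}

\begin{theorem}\label{thm:clt}
Under Condition \ref{c:below}, for every sequence of words, $(Z-\E Z)/\sqrt{\Var Z}$ converges in law to $N(0,1)$.
\end{theorem}

The next statement shows that Condition \ref{c:below} cannot be weakened.

\begin{theorem}\label{thm:counter}
Let $\A=\{-1,1\}$ with $p_{-1}=p_1=1/2$, and let $m=m(n)$ satisfy Condition \ref{c:above}. Then there are explicit words $w\in\A^m$ for which no subsequence of $Z$ is asymptotically normal or asymptotically log-normal. For these words, every subsequential limit in law of $(Z-\E Z)/\sqrt{\Var Z}$ has mean $0$, variance $1$ and fourth moment larger than $3$.
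\end{theorem}

Both theorems are proved in Section \ref{s:proofs}.

\begin{remark}
\begin{enumerate}[(a)]
\item To our knowledge, $m=o(n^{1/3})$ from \cite{JS} was the largest range in which normality was known for all words, and no counterexample with $m=o(n)$ was known. Theorem \ref{thm:counter} shows that the exponent $1/3$ in \cite{JS} is optimal.
\item The words in Theorem \ref{thm:counter} alternate, except on a central segment of length of order $m/\log m$. There the local frequency of each letter oscillates with a period of order $\sqrt{m/\log m}$. The linear Hoeffding component averages the word over windows of length $\sqrt m$ and misses this oscillation. The quadratic component detects it.
\item Theorem \ref{thm:clt} covers every alphabet and every letter distribution. We prove sharpness only for the unbiased binary text, and do not claim that the power of the logarithm is optimal for each fixed $(p_a)$.
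\end{enumerate}
\end{remark}

\subsection{About our approach}

Near the threshold only the first two Hoeffding components $V_1,V_2$ of $Y$ matter. By \cite{DKP}, their joint normality can be checked one component at a time. For $V_2$, the fourth moment condition follows from an operator norm bound. The main new estimate is Lemma \ref{l:decor}: if $V_1$ is too small to dominate, then letters of the word read at macroscopic distance $\tau$ have correlation at most $m^{-c\tau}$, up to a negligible error. Integration over $\tau$ produces the factor $1/\log m$ that determines the threshold. The words of Theorem \ref{thm:counter} saturate the resulting bound. They are obtained by greedy rounding, known in signal processing as first-order sigma-delta quantization \cite{DD}.

\smallskip

For a random word, $Y$ is the partition function of a directed polymer. Its environment has $nm$ entries but is generated by only $n+m$ independent letters. We follow the chaos expansion scheme that Alberts, Khanin and Quastel \cite{AKQ} and Caravenna, Sun and Zygouras \cite{CSZ} developed for independent environments. Independence is replaced by the observation that sums of our environment over boxes are degenerate $U$-statistics of order two. The functional de Jong CLT then shows that the environment converges to white noise.

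\subsection{Application: typical words and the continuum polymer}

In this subsection the letters $w_1,\dotsc,w_m$ are independent with law $(p_a)$, and independent of the text. We reveal the text from left to right and put
\[
Y_t:=\E\bigl[Y\mid w,\xi_1,\dotsc,\xi_{\lfloor nt\rfloor}\bigr]\quad(0\leq t\leq1),\qquad
\beta_n^2:=(q-1)\frac{m^{3/2}}{n}.
\]
Let $\mathbb W$ be a white noise on $[0,1]\times\R$, and let $\Delta_k:=\{0<t_1<\dots<t_k<1\}$. For $f\in L^2(\Delta_k\times\R^k)$, let $\I_k(f)_t$ denote the iterated Wiener integral of $f\one_{\{t_k\leq t\}}$ with respect to $\mathbb W$. Let $\Psi_k(\mathbf t,\cdot)$ be the joint density of a standard Brownian bridge at the times $\mathbf t\in\Delta_k$, and set
\[
\Z_\beta(t):=1+\sum_{k\geq1}\beta^k\,\I_k(\Psi_k)_t .
\]
The variable $\Z_\beta(1)$ is the normalized point-to-point partition function of the continuum directed polymer \cite{AKQ}. Up to a constant, its logarithm has the law of the narrow wedge solution of the KPZ equation at the origin at time $\beta^4$ \cite{ACQ}.

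\begin{theorem}\label{thm:typical}
Suppose that $m\to\infty$ and $\beta_n\to\beta\in[0,\infty)$. There are sets $\mathcal G_n\subseteq\A^m$ with $\P(w\in\mathcal G_n)\to1$ such that, for every deterministic sequence of words chosen from these sets, the following holds in the Skorohod space $D[0,1]$.
\begin{enumerate}[{\normalfont(i)}]
\item If $\beta=0$, then $((Y_t-1)/\beta_n)_t$ converges in law to $(\mathbf B(\pi^{-1/2}\arcsin\sqrt t))_t$, where $\mathbf B$ is a standard Brownian motion. In particular, $Z$ is asymptotically normal.
\item If $\beta>0$, then $(Y_t)_t$ converges in law to $(\Z_\beta(t))_t$. Moreover, no subsequence of $Z$ is asymptotically normal or asymptotically log-normal.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The method of \cite{JS} requires $m^4/n^2=o(\Var V_1)$. For a random word $\Var V_1$ has mean of order $m^{3/2}/n$, so this corresponds to $m=o(n^{2/5})$. Part (i) reaches $m=o(n^{2/3})$, and part (ii) shows that normality ends there.
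\item The analogy between sequence comparison and directed polymers is classical in physics \cite{HL}. Jeong and Pernice \cite{JP} use it to study the exponential growth rate of $Z$ when $m$ is proportional to $n$. We know of no earlier proof of a KPZ limit law for subsequence counts.
\item By \cite{ACQ}, $(\log\Z_\beta(1)+\beta^4/24)/(\beta^4/2)^{1/3}$ converges to the GUE Tracy--Widom law as $\beta\to\infty$. A diagonal argument therefore gives words with $m=o(n)$ for which $\log Z$ has Tracy--Widom fluctuations. We do not determine the limit for a general sequence $m\gg n^{2/3}$.
\end{enumerate}
\end{remark}

\section{Degenerate $U$-statistics attached to a word}

Throughout, $[n]:=\{1,\dotsc,n\}$ and
\[
\rho:=m/n,\qquad \delta:=m^2/n=n\rho^2 .
\]
In all our statements $\rho\to0$. The positive constants $c,C$ may change from line to line and may depend on $(p_a)$, but not on $n$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. For $S\sim\Bin(N,x)$ and any function $h$ with $|h|\leq1$, we will repeatedly use
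\begin{equation}\label{e:bin}
\bigl|\E[h(S+1)-h(S)]\bigr|\leq2\max_s\P(S=s)\leq C\bigl(1+Nx(1-x)\bigr)^{-1/2}.
\end{equation}
The first inequality follows from summation by parts and unimodality, and the second is standard.

\subsection{The fourth moment criterion}

Let $X_1,\dotsc,X_N$ be independent. A sum $W=\sum_{I\subseteq[N],|I|=k}W_I$ is a {\bf degenerate $U$-statistic of order $k$} if each $W_I$ is a function of $(X_i)_{i\in I}$ that integrates to zero in each of its arguments separately. We use the following case of \cite[Theorems 1.4 and 1.5]{DKP}. Part (i) goes back to \cite{dJ90,DP}.

\begin{theorem}[\cite{DKP}]\label{thm:DKP}
Consider a triangular array with $N\to\infty$ independent variables in each row. Let $W(1),\dotsc,W(d)$ be degenerate $U$-statistics of fixed, pairwise distinct orders, each with variance one. Suppose that, for every $r$,
\[
\E[W_I(r)^4]\leq C\,\E[W_I(r)^2]^2\ \text{ for all }I,\qquad
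\max_i\sum_{I\ni i}\E[W_I(r)^2]\to0,\qquad \E[W(r)^4]\to3 .
\]
\begin{enumerate}[{\normalfont(i)}]
\item The vector $(W(1),\dotsc,W(d))$ converges in law to a standard Gaussian vector.
\item If, in addition, $\sum_{I\subseteq[\lfloor Nt\rfloor]}\E[W_I(r)^2]\to v_r(t)$ for all $r$ and $t\in[0,1]$, then the $v_r$ are continuous, and the processes $t\mapsto\sum_{I\subseteq[\lfloor Nt\rfloor]}W_I(r)$ converge jointly in the Skorohod space to independent Brownian motions with time changes $v_r$.
\end{enumerate}
\end{theorem}

For order two, the hypotheses can be checked by a computation of the type found in \cite{dJ87}.

\begin{lemma}\label{l:fourth}
Let $W=\sum_{u<v}W_{uv}$ be degenerate of order two. Let $G$ be the symmetric matrix with zero diagonal and entries $G_{uv}=\E[W_{uv}^2]^{1/2}$, and assume that $|W_{uv}|\leq CG_{uv}$. If $\|G\|_\op^2=o(\E W^2)$, then $W/\sqrt{\E W^2}$ satisfies the three displayed hypotheses of Theorem \ref{thm:DKP}.
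\end{lemma}

\begin{proof}
The first hypothesis is clear, and the second follows from $\sum_vG_{uv}^2\leq\|G\|_\op^2$. For the third, expand the fourth cumulant of $W$ over quadruples of edges $uv$. By independence and degeneracy, a quadruple contributes only if it forms a connected multigraph with no vertex of degree one. The possibilities are a quadruple edge, two adjacent double edges, a triangle with one doubled edge, and a four-cycle. Up to constants, their contributions are bounded by
\[
\sum_{u,v}G_{uv}^4,\qquad \sum_u\bigl((G^2)_{uu}\bigr)^2,\qquad \sum_{u,v}G_{uv}^2(G^2)_{uv},\qquad \tr G^4 .
\]
The first two sums are at most $\tr G^4$, and so is the third by the Cauchy--Schwarz inequality. Finally, $\tr G^4\leq\|G\|_\op^2\tr G^2=2\|G\|_\op^2\,\E W^2=o((\E W^2)^2)$.
\end{proof}

\subsection{The Hoeffding decomposition}

Choose $\varphi:\A\to\R^{q-1}$ whose coordinates, together with the constant $1$, form an orthonormal basis of $L^2(\A,p)$. Then
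\[
\one_{\{a=b\}}/p_a=1+\langle\varphi(a),\varphi(b)\rangle,\qquad |\varphi(a)|^2=1/p_a-1\in[c,C].
\]
Put $\eta_{ij}:=\langle\varphi(\xi_i),\varphi(w_j)\rangle$, and let $\alpha=\{\alpha_1<\dots<\alpha_m\}$ be a uniform $m$-subset of $[n]$. For $I=\{i_1<\dots<i_k\}\subseteq[n]$ and $J=\{j_1<\dots<j_k\}\subseteq[m]$, set
\[
P(I,J):=\P(\alpha_{j_l}=i_l\text{ for }1\leq l\leq k).
\]
Since $Y$ is the average over $\alpha$ of $\prod_j(1+\eta_{\alpha_jj})$, we have
\begin{equation}\label{e:hoeff}
Y=1+\sum_{k=1}^mV_k,\qquad V_k:=\sum_{|I|=|J|=k}P(I,J)\prod_{l=1}^k\eta_{i_lj_l}.
\end{equation}
Also,
\begin{equation}\label{e:mass}
\sum_JP(I,J)=\P(I\subseteq\alpha)\leq\rho^k .
\end{equation}
Until Subsection \ref{ss:typical} the word is deterministic, so that $V_k$ is a degenerate $U$-statistic of order $k$ in the letters of the text. We write
\[
V_1=\sum_i\langle a_i,\varphi(\xi_i)\rangle,\qquad
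V_2=\sum_{i<i'}\langle\varphi(\xi_i),A_{ii'}\varphi(\xi_{i'})\rangle,
\]
where $a_i=\sum_jP(\{i\},\{j\})\varphi(w_j)$ and $A_{ii'}=\sum_{j<j'}P(\{i,i'\},\{j,j'\})\varphi(w_j)\varphi(w_{j'})^T$. Thus $|a_i|\leq C\rho$ and $|A_{ii'}|\leq C\rho^2$, while $\E V_1^2=\sum_i|a_i|^2$ and $\E V_2^2=\sum_{i<i'}|A_{ii'}|^2$.

The bounds in the next lemma are due to \cite{JS}. We include the short proof.

\begin{lemma}\label{l:JS}
For every word, $\E V_k^2\leq(C\delta)^k/k!$ for all $k\geq1$, and $\E V_1^2\geq c\rho$.
\end{lemma}

\begin{proof}
By \eqref{e:mass}, $V_k$ is a sum of $\binom nk$ orthogonal terms bounded by $(C\rho)^k$. This gives the upper bound. Given $i\in\alpha$, the probability that $i\neq\alpha_1$ is at most $(i-1)\rho$. Hence $|a_i/\rho-\varphi(w_1)|\leq C(i-1)\rho$. It follows that $|a_i|\geq c\rho$ for at least $c/\rho$ indices $i$.
\end{proof}

We next pass to sampling with replacement. Let $m\geq3$ and $M:=m-2$. Let $U_1,\dotsc,U_{M+1}$ be independent and uniform on $[0,1]$, and put
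\[
S_t:=\#\{l\leq M:U_l\leq t\},\qquad S_t^+:=\#\{l\leq M+1:U_l\leq t\}.
\]
For $0<s<t<1$, define
\[
F(t):=\E\,\varphi(w_{1+S_t^+}),\qquad K(s,t):=\E\bigl[\varphi(w_{1+S_s})\,\varphi(w_{2+S_t})^T\bigr].
\]
Finally, let $T_i:=((i-1)/n,i/n]$.

\begin{lemma}\label{l:replace}
We have $|a_i/\rho-F(s)|\leq C\delta$ for $s\in T_i$. For $i<i'$, $s\in T_i$ and $t\in T_{i'}$, we have $|A_{ii'}/\rho^2-K(s,t)|\leq C(\delta+1/m)$.
\end{lemma}

\begin{proof}
Outside an event of probability at most $\delta$, the integers $\lceil nU_l\rceil$, $l\leq M$, are distinct and avoid $i$ and $i'$. Conditionally on this, they form a uniform $M$-subset of $[n]\setminus\{i,i'\}$. After adjoining $i$ and $i'$, the ranks of these two points are $1+S_s$ and $2+S_t$. Since $\P(i,i'\in\alpha)=\rho^2(1+O(1/m))$, the second bound follows. The first is proved in the same way with $M+1$ points.
\end{proof}

\subsection{A decorrelation estimate}

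\begin{lemma}\label{l:decor}
The following holds for all sufficiently large $M$. Let $f:\{0,\dotsc,M\}\to[-1,1]$ satisfy $\int_0^1(\E f(S_t))^2dt\leq M^{-1/4}$. Then there is a function $\varepsilon\geq0$ with $\int_0^1\varepsilon^2\leq M^{-1/20}$ such that, for all $g:\{0,\dotsc,M\}\to[-1,1]$ and $0<s<t<1$,
\[
\bigl|\E[f(S_s)g(S_t)]\bigr|\leq\varepsilon(s)+M^{-(t-s)/40}.
\]
\end{lemma}

\begin{proof}
Put
\[
\chi_l(t):=\frac{\one_{\{U_l\leq t\}}-t}{\sqrt{t(1-t)}},\qquad
Q_k(t):=\binom Mk^{-1/2}\sum_{B\subseteq[M],\,|B|=k}\ \prod_{l\in B}\chi_l(t).
\]
The variables $Q_0(t),\dotsc,Q_M(t)$ form an orthonormal basis of the functions of $S_t$. For $s<t$,
\begin{equation}\label{e:corr}
\E[Q_k(s)Q_{k'}(t)]=\one_{\{k=k'\}}r^k,\qquad
r=\sqrt{\frac{s(1-t)}{t(1-s)}}\leq\sqrt{\frac st}\leq e^{-(t-s)/2}.
\end{equation}
Let $c_k(t):=\E[f(S_t)Q_k(t)]$ and $\mu_k:=\int_0^1c_k^2$. Then $\sum_kc_k(t)^2\leq1$, and $\mu_0\leq M^{-1/4}$ by assumption. We show that $\mu_k$ remains small for all $k$ up to a multiple of $\log M$.

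Changing the parameter of the Bernoulli variables from $t$ to $t+h$ gives
\[
c_0(t+h)=\E\Bigl[f(S_t)\prod_{l=1}^M\Bigl(1+\frac{h\chi_l(t)}{\sqrt{t(1-t)}}\Bigr)\Bigr].
\]
Comparing coefficients of $h^k$, and writing $(M)_k=M(M-1)\cdots(M-k+1)$, we obtain
\[
c_k(t)^2=\frac{(t(1-t))^k\,c_0^{(k)}(t)^2}{k!\,(M)_k}.
\]
Expand the polynomial $c_0$ as $\sum_\ell b_\ell\mathsf P_\ell$, where the $\mathsf P_\ell$ are the orthonormal Legendre polynomials on $[0,1]$. Their derivatives satisfy the classical relations
\[
\int_0^1(t(1-t))^k\,\mathsf P_\ell^{(k)}\mathsf P_{\ell'}^{(k)}\,dt
=\one_{\{\ell=\ell'\}}\prod_{j=0}^{k-1}\bigl(\Lambda_\ell-j(j+1)\bigr),\qquad\Lambda_\ell:=\ell(\ell+1).
\]
Consequently,
\[
\mu_k=\sum_\ell b_\ell^2\gamma_{k,\ell},\qquad
\gamma_{k,\ell}:=\frac{\prod_{j<k}(\Lambda_\ell-j(j+1))}{k!\,(M)_k}\in\Bigl[0,\frac{\Lambda_\ell^k}{k!\,(M)_k}\Bigr].
\]
Let $k\geq1$ and $17k^2\leq M$. If $\ell<4k$, then $\Lambda_\ell\leq16k^2\leq M-k$, so $\gamma_{k,\ell}\leq1$. If $\ell\geq4k$, then $j(j+1)\leq\Lambda_\ell/4$ for $j<2k$. Using $(2k)!\leq4^kk!^2$ and $(M)_{2k}\leq(M)_k^2$, we get in this case
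\[
\gamma_{2k,\ell}\geq\frac{(3\Lambda_\ell/4)^{2k}}{4^k\,(k!\,(M)_k)^2}\geq9^{-k}\gamma_{k,\ell}^2 .
\]
The Cauchy--Schwarz inequality now yields
\[
\mu_k\leq\mu_0+3^k\sqrt{\mu_0\mu_{2k}}\leq2\cdot3^kM^{-1/8}.
\]
Take $k_0:=\lceil\frac1{20}\log M\rceil$ and $\varepsilon(s)^2:=\sum_{k<k_0}c_k(s)^2$. For large $M$ we have $\int\varepsilon^2\leq3^{k_0}M^{-1/8}\leq M^{-1/20}$. Expanding $f(S_s)$ and $g(S_t)$ in their bases and using \eqref{e:corr}, we find $|\E[f(S_s)g(S_t)]|\leq\varepsilon(s)+r^{k_0}$. This proves the lemma.
\end{proof}

\section{Proofs}\label{s:proofs}

In the first two subsections we write $\sigma^2:=\E V_1^2+\E V_2^2$. To an $n\times n$ matrix $G$ we associate the kernel $\widetilde G$ on $(0,1]^2$ that equals $G_{ii'}/\rho^2$ on $T_i\times T_{i'}$. Viewing it as an integral operator on $L^2[0,1]$, we have
\begin{equation}\label{e:step}
\|G\|_\op=\delta\,\|\widetilde G\|_\op,\qquad |G|=\delta\,\|\widetilde G\|_{L^2([0,1]^2)}.
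\end{equation}

\subsection{Proof of Theorem \ref{thm:clt}}

Condition \ref{c:below} implies $\delta^3=o(\rho)$. By Lemma \ref{l:JS}, $\sum_{k\geq3}\E V_k^2=o(\sigma^2)$. It therefore suffices to prove that $(V_1+V_2)/\sigma$ converges to $N(0,1)$.

Since $|a_i|^2\leq C\rho^2=o(\E V_1^2)$, the normalized $V_1$ satisfies the three hypotheses of Theorem \ref{thm:DKP}. Indeed, the fourth cumulant of $V_1$ is $O(\sum_i|a_i|^4)=O(\rho^2\,\E V_1^2)$. By passing to subsequences, we may assume that $\E V_2^2/\sigma^2$ converges. If the limit is zero, we are done. Otherwise, by Lemma \ref{l:JS},
\begin{equation}\label{e:hard}
c\rho\leq\E V_1^2\leq C\,\E V_2^2\leq C\delta^2 .
\end{equation}
In particular $m^3\geq cn$. Together with Condition \ref{c:below}, this gives $\log m\asymp\log n$ and $\delta\leq C(\log m)^2/m$.

By Lemma \ref{l:replace} and \eqref{e:hard},
\[
\int_0^1|F|^2\leq\frac{2\,\E V_1^2}{\delta}+C\delta^2\leq C\delta .
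\]
Moreover, $F(t)-\E\varphi(w_{1+S_t})=t\,\E[\varphi(w_{2+S_t})-\varphi(w_{1+S_t})]$. By \eqref{e:bin}, the squared norm of this difference has integral $O(m^{-1/2})$. Hence
\[
\int_0^1|\E\varphi(w_{1+S_t})|^2dt\leq Cm^{-1/2}.
\]
We may thus apply Lemma \ref{l:decor} to each coordinate of $j\mapsto\varphi(w_{1+j})/\max_a|\varphi(a)|$. Let $\varepsilon$ be the sum of the resulting $q-1$ functions.

Let $G$ be the symmetric matrix with zero diagonal and $G_{ii'}=|A_{ii'}|$ for $i<i'$. Lemmas \ref{l:replace} and \ref{l:decor} give
\[
0\leq\widetilde G(s,t)\leq C\bigl(M^{-|t-s|/40}+\varepsilon(s)+\varepsilon(t)+\delta+1/m\bigr).
\]
By the Schur test, the kernel $M^{-|t-s|/40}$ has operator norm at most $80/\log M$. The remaining terms have $L^2$-norm $O(m^{-1/40})$. Therefore, by \eqref{e:step}, Condition \ref{c:below} and \eqref{e:hard},
\[
\|G\|_\op^2\leq\frac{C\delta^2}{(\log m)^2}=C\rho\,\frac{m^3}{n(\log m)^2}=o(\rho)=o(\E V_2^2).
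\]
Lemma \ref{l:fourth} and Theorem \ref{thm:DKP}(i) show that the normalized pair $(V_1,V_2)$ converges to a standard Gaussian vector. Hence $(V_1+V_2)/\sigma$ converges to $N(0,1)$. \qed

\subsection{Proof of Theorem \ref{thm:counter}}

Here $\varphi(a)=a$. Thus $V_1=\langle a,\xi\rangle$ with $a=(a_i)\in\R^n$, and $V_2=\frac12\langle\xi,A\xi\rangle$, where $A$ is the symmetric matrix with zero diagonal and entries $A_{ii'}$. We put $L:=\log m$. Condition \ref{c:above} says that
\begin{equation}\label{e:above}
\rho\leq C\delta^2/L^2\qquad\text{and}\qquad\delta L^2\to0 .
\end{equation}

\subsubsection{The word}

There is an absolute constant $c_1>0$ such that, for $t\in[1/4,3/4]$ and $|x|\leq\pi$,
\begin{equation}\label{e:cf}
\bigl|\E e^{\ii xS_t^+}\bigr|=\bigl(1-2t(1-t)(1-\cos x)\bigr)^{(m-1)/2}\leq e^{-c_1mx^2}.
\end{equation}
Fix $\kappa>0$ with $\kappa^2\geq\max(3,2/c_1)$. Fix a smooth function $\psi:\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Set
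\[
\theta:=\kappa\sqrt{L/m},\qquad g(t):=\psi\bigl(L(t-1/2)\bigr),\qquad u_j:=g(j/m)\cos(\theta j).
\]
Starting from $R_0:=0$, define recursively
\[
w_j:=\begin{cases}1,&R_{j-1}+u_j\geq0,\\-1,&R_{j-1}+u_j<0,\end{cases}\qquad R_j:=R_{j-1}+u_j-w_j .
\]
By induction,
\begin{equation}\label{e:round}
R_j\in[-1,1)\qquad\text{and}\qquad w_j-u_j=R_{j-1}-R_j .
\end{equation}
If $u_j=0$, then exactly one of $R_{j-1}$ and $R_j$ is negative. Hence $w_{j+1}=-w_j$ whenever $u_j=u_{j+1}=0$. In particular, for large $m$ the word alternates on its first third and on its last third.

\subsubsection{The linear component}

We claim that $\int_0^1F^2\leq C/m$. If $t\notin[1/4,3/4]$, then $1+S_t^+$ lies in the corresponding outer third of the word, except with probability $Ce^{-cm}$. Thus $|F(t)|\leq|1-2t|^{m-1}+Ce^{-cm}$, and these $t$ contribute $O(1/m)$ to the integral.

Let $t\in[1/4,3/4]$. By \eqref{e:bin} and \eqref{e:round}, $F(t)=\E u_{1+S_t^+}+O(m^{-1/2})$. Writing $\psi(x)=\int\widehat\psi(y)e^{\ii xy}dy$, we have
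\[
\bigl|\E u_{1+S_t^+}\bigr|\leq\int_\R|\widehat\psi(y)|\,\bigl|\E e^{\ii(\theta+yL/m)S_t^+}\bigr|\,dy .
\]
The range $|y|>m^{1/4}$ contributes $O(m^{-1/2})$, because $\widehat\psi$ decays rapidly. For $|y|\leq m^{1/4}$ and large $m$, we have $\theta+yL/m\in[\theta/2,\pi]$. By \eqref{e:cf}, the characteristic function is then at most $e^{-c_1\kappa^2L/4}\leq m^{-1/2}$ in modulus. This proves the claim. Lemma \ref{l:replace} and \eqref{e:above} now give
\begin{equation}\label{e:V1}
\E V_1^2\leq C\delta\,(1/m+\delta^2)=C(\rho+\delta^3)\leq C\delta^2/L^2 .
\end{equation}

\subsubsection{The quadratic component}

With $\tau:=|t-s|$, define the symmetric kernel
\[
H(s,t):=\tfrac12\,g(s)g(t)\cos(M\theta\tau)\exp\bigl(-\tfrac12M\theta^2\tau(1-\tau)\bigr).
\]
We claim that
\begin{equation}\label{e:KH}
K(s,t)=H(s,t)+O(m^{-1/4})\qquad\text{whenever }\min(s,\,t-s,\,1-t)\geq m^{-1/4}.
\end{equation}

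Given $S_t$, the variable $S_s$ has law $\Bin(S_t,s/t)$. By Chebyshev's inequality, $S_t\geq Mt/2$ except with probability $O(m^{-3/4})$. On this event the conditional variance is at least $Ms(t-s)/2\geq cm^{1/2}$. By \eqref{e:bin} and \eqref{e:round}, replacing $w_{1+S_s}$ by $u_{1+S_s}$ in $K(s,t)$ costs $O(m^{-1/4})$. Likewise, given $S_s$, the variable $S_t-S_s$ has law $\Bin(M-S_s,\tau/(1-s))$, and we can replace $w_{2+S_t}$ by $u_{2+S_t}$ at the same cost. Since $g$ has Lipschitz constant $O(L)$ and $\theta=O(m^{-1/4})$, it follows that
\[
K(s,t)=\tfrac12g(s)g(t)\,\mathrm{Re}\,\E\bigl[e^{\ii\theta(S_t-S_s)}+e^{\ii\theta(S_t+S_s)}\bigr]+O(m^{-1/4}).
\]
We may assume $s,t\in[1/4,3/4]$, as otherwise $g(s)g(t)=0$. Both $S_t-S_s$ and $S_t+S_s$ are sums of $M$ i.i.d.\ variables bounded by $2$, and $M\theta^3=O(m^{-1/4})$. A Taylor expansion gives
\[
\E e^{\ii\theta(S_t-S_s)}=\exp\bigl(\ii M\theta\tau-\tfrac12M\theta^2\tau(1-\tau)+O(M\theta^3)\bigr).
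\]
The summands of $S_t+S_s$ have variance at least $s(1-s)+t(1-t)\geq3/8$. The same expansion therefore gives $|\E e^{\ii\theta(S_t+S_s)}|\leq Ce^{-3M\theta^2/16}\leq Cm^{-1/2}$. This proves \eqref{e:KH}.

The region excluded in \eqref{e:KH} has area $O(m^{-1/4})$, and the kernels are bounded. By Lemma \ref{l:replace} and \eqref{e:above},
\begin{equation}\label{e:AH}
\|\widetilde A-H\|_{L^2([0,1]^2)}\leq C(m^{-1/8}+\delta)=o(1/L).
\end{equation}
The support of $g$ has length at most $2/L$, so $\|H\|_{L^2}\leq1/L$. For a lower bound, let $T$ be the interval of length $1/L$ centred at $1/2$, and let $v(t):=e^{\ii M\theta t}\one_T(t)$. On $T^2$ we have $g(s)g(t)=1$ and $M\theta^2\tau\leq\kappa^2$. Since $H$ is symmetric and $M\theta/L\to\infty$,
\[
\langle v,Hv\rangle\geq\tfrac12e^{-\kappa^2/2}\iint_{T^2}\cos^2\bigl(M\theta(t-s)\bigr)\,ds\,dt\geq c/L^2 .
\]
As $\|v\|_2^2=1/L$, we get $\|H\|_\op\geq c/L$. Combining these bounds with \eqref{e:step}, \eqref{e:V1}, \eqref{e:AH} and $\E V_2^2=\frac12|A|^2\geq\frac12\|A\|_\op^2$, we conclude that
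\begin{equation}\label{e:rank}
\|A\|_\op\asymp\sigma\asymp\delta/L .
\end{equation}

\subsubsection{Failure of both limit laws}

Let $Q(x):=\langle a,x\rangle+\frac12\langle x,Ax\rangle$, so that $V_1+V_2=Q(\xi)$. Let $\mathbf g$ be a standard Gaussian vector in $\R^n$. Diagonalizing $A$ gives
\[
\E Q(\mathbf g)^4=3\sigma^4+3\tr A^4+12|Aa|^2 .
\]
A random sign and a standard Gaussian variable share their first three moments, and their fourth moments differ by $-2$. Since $Q$ is multilinear, replacing the coordinates one by one yields
\[
\E Q(\xi)^4=\E Q(\mathbf g)^4-2\sum_i\E\bigl(\partial_iQ(\mathbf g)\bigr)^4+4\sum_{i<i'}A_{ii'}^4 .
\]
The Gaussian variable $\partial_iQ(\mathbf g)$ has second moment $d_i:=a_i^2+\sum_{i'}A_{ii'}^2\leq C\rho^2$ and fourth moment at most $3d_i^2$. Since $\sum_id_i\leq2\sigma^2$ and $\sigma^2\geq c\rho$, we have $\sum_id_i^2=o(\sigma^4)$. By \eqref{e:rank},
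\[
\liminf\E\bigl(Q(\xi)/\sigma\bigr)^4\geq3+3\liminf\|A\|_\op^4/\sigma^4>3 .
\]
By hypercontractivity \cite[Chapter 9]{OD}, $Q(\xi)/\sigma$ is bounded in $L^6$. Each of its subsequential limits therefore has mean $0$, variance $1$ and fourth moment larger than $3$.

By Lemma \ref{l:JS}, \eqref{e:above} and \eqref{e:rank}, $\sum_{k\geq3}\E V_k^2\leq C\delta^3=o(\sigma^2)$. Thus $\Var Y\sim\sigma^2\to0$, and both $(Y-1)/\sigma$ and $(\log Y)/\sigma$ differ from $Q(\xi)/\sigma$ by terms that tend to zero in probability. These sequences are tight, and all their limit laws are non-degenerate and non-Gaussian. By the convergence of types theorem, no other affine normalization can give a normal limit along a subsequence. \qed

\subsection{Proof of Theorem \ref{thm:typical}}\label{ss:typical}

From now on the word is random, and expectations include it. The cells
\[
\mathsf C_{ij}:=T_i\times\Bigl(\frac{j-1-\rho i}{\sqrt m},\frac{j-\rho i}{\sqrt m}\Bigr],\qquad i\in[n],\ j\in[m],
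\]
are disjoint and have area $\nu:=1/(n\sqrt m)$. Since $\E\eta_{ij}^2=q-1$, the variables $\zeta_{ij}:=\eta_{ij}\sqrt{\nu/(q-1)}$ have variance $\nu$. For $f\in L^2(\Delta_k\times\R^k)$, let $\bar f(I,J)$ be its average over $\prod_l\mathsf C_{i_lj_l}$, and define
\[
\I_{n,k}(f)_t:=\sum_{\substack{|I|=|J|=k\\ i_k\leq nt}}\bar f(I,J)\prod_{l=1}^k\zeta_{i_lj_l}.
\]
This process is a martingale. Each $\zeta_{ij}$ is centred in $\xi_i$ and in $w_j$ separately, so summands with different pairs $(I,J)$ are orthogonal. The inequalities of Doob and Jensen give
\begin{equation}\label{e:doob}
\E\sup_t\I_{n,k}(f)_t^2\leq4\|f\|_2^2 .
\end{equation}
The same bound holds for $\I_k(f)$.

Let $\Psi_{n,k}$ equal $(\sqrt m/\rho)^kP(I,J)$ on $\prod_l\mathsf C_{i_lj_l}$, and zero outside these sets. Then \eqref{e:hoeff} becomes
\begin{equation}\label{e:chaos}
\frac{Y_t-1}{\beta_n}=\sum_{k\geq1}\beta_n^{k-1}\,\I_{n,k}(\Psi_{n,k})_t .
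\end{equation}

\subsubsection{Convergence of the kernels}

\begin{lemma}\label{l:kernels}
For each $k$, $\Psi_{n,k}\to\Psi_k$ in $L^2$. Moreover, $\|\Psi_{n,k}\|_2^2\leq C^k/\Gamma(\frac{k+1}2)$ for all $k\geq1$ and all large $n$.
\end{lemma}

\begin{proof}
Write $b(N,r):=\P(\Bin(N,\rho)=r)$. The set $\alpha$ is a Bernoulli$(\rho)$ subset of $[n]$ conditioned to have size $m$. With $i_0=j_0=0$, $i_{k+1}=n+1$ and $j_{k+1}=m+1$, we thus have
\begin{equation}\label{e:product}
\Bigl(\frac{\sqrt m}{\rho}\Bigr)^kP(I,J)=\frac{\prod_{l=0}^k\sqrt m\;b(i_{l+1}-i_l-1,\,j_{l+1}-j_l-1)}{\sqrt m\;b(n,m)} .
\end{equation}
The denominator tends to $(2\pi)^{-1/2}$. By \eqref{e:bin}, $\sqrt m\,b(d-1,r)\leq C\sqrt{n/d}$ for all $d\geq1$ and all $r$. If $t_l\in T_{i_l}$, $t_0=0$ and $t_{k+1}=1$, then $t_{l+1}-t_l\leq2(i_{l+1}-i_l)/n$. Together with \eqref{e:mass}, this shows that
\[
0\leq\Psi_{n,k}(\mathbf t,\mathbf x)\leq D_k(\mathbf t):=C^k\prod_{l=0}^k(t_{l+1}-t_l)^{-1/2},\qquad
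\int_{\R^k}\Psi_{n,k}(\mathbf t,\mathbf x)\,d\mathbf x\leq1 .
\]
Hence $\|\Psi_{n,k}\|_2^2\leq\int_{\Delta_k}D_k=C^k\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$.

The local limit theorem for the binomial law, applied in \eqref{e:product}, gives $\Psi_{n,k}\to\Psi_k$ pointwise. For fixed $\mathbf t$, Scheff\'e's lemma yields convergence in $L^1(d\mathbf x)$, and hence in $L^2(d\mathbf x)$ by boundedness. Since $\int(\Psi_{n,k}-\Psi_k)^2d\mathbf x\leq2D_k(\mathbf t)$, dominated convergence in $\mathbf t$ finishes the proof.
\end{proof}

\subsubsection{Convergence of the environment}

Let $\xi'$ be a second, independent text, and define $\I'_{n,k}$ and $Y'$ from $\xi'$ and the {\it same} word. Let $\I_k'$ denote integration against an independent copy of $\mathbb W$. By a {\it box} we mean a bounded rectangle $(s,s']\times(x,x']$ with $0<s<s'<1$.

\begin{lemma}\label{l:noise}
For indicators $f_1,\dotsc,f_d$ of boxes, the processes $(\I_{n,1}(f_r),\I'_{n,1}(f_r))_{r\leq d}$ converge jointly in the Skorohod space to $(\I_1(f_r),\I_1'(f_r))_{r\leq d}$.
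\end{lemma}

\begin{proof}
Let $f,f'$ be linear combinations of box indicators, not both zero. Then $W:=\I_{n,1}(f)_1+\I'_{n,1}(f')_1$ is a degenerate $U$-statistic of order two in the $m+2n$ letters. For large $n$ the cells cover the boxes, and their diameters tend to zero. Hence $\E W^2\to\|f\|_2^2+\|f'\|_2^2$.

The matrix $G$ of Lemma \ref{l:fourth} only links letters of the texts to letters of the word. Its entries are $O(\sqrt\nu)$ and vanish unless $|j-\rho i|=O(\sqrt m)$. So each text letter has $O(\sqrt m)$ neighbours, and each word letter has $O(\sqrt m/\rho)$ neighbours. The Schur test gives
\[
\|G\|_\op^2=O(\nu m/\rho)=O(m^{-1/2}).
\]
By Lemma \ref{l:fourth} and Theorem \ref{thm:DKP}(i), $W$ converges to $N(0,\|f\|_2^2+\|f'\|_2^2)$. Also, $\I_{n,1}(f)_t-\I_{n,1}(f\one_{[0,t]\times\R})_1$ has variance $O(1/n)$. The Cram\'er--Wold device therefore gives convergence of the finite-dimensional distributions.

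For tightness, apply Theorem \ref{thm:DKP}(ii) to the normalized $\I_{n,1}(f_r)_1$, with the letters listed in the order $w_1,\dotsc,w_m,\xi_1,\dotsc,\xi_n$. Since $m/n\to0$, the resulting clock differs from ours by $o(1)$ uniformly, and the variance profile converges to $\|f_r\one_{[0,t]\times\R}\|_2^2/\|f_r\|_2^2$. Thus every component is tight with a continuous limit, which implies joint tightness.
\end{proof}

\subsubsection{Convergence for typical words}

Let $f=f_1\otimes\dots\otimes f_k$, where the $f_r$ are indicators of boxes whose time intervals are in increasing order and separated by positive gaps. A cell meeting one of these boxes has $j=\rho i+O(\sqrt m)$. For large $n$, cells meeting successive boxes therefore have increasing $i$ and increasing $j$. Hence
\[
\I_{n,k}(f)_t=\prod_{r=1}^k\I_{n,1}(f_r)_t,\qquad\text{and likewise}\qquad\I_k(f)_t=\prod_{r=1}^k\I_1(f_r)_t .
\]
Lemma \ref{l:noise} thus gives joint convergence for any finite family of such tensors, for both texts.

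These tensors span a dense subspace of $L^2(\Delta_k\times\R^k)$. By \eqref{e:doob} and Lemma \ref{l:kernels}, we may truncate the series \eqref{e:chaos} and replace each remaining kernel by a fixed element of this subspace. The supremum of the error then has arbitrarily small $L^2$-norm for all large $n$, and the same holds for the limiting series. By \cite[Theorem 3.2]{Bil}, the processes $X_n:=((Y_t-1)/\beta_n)_t$ and $X_n':=((Y_t'-1)/\beta_n)_t$ converge jointly to two {\it independent} copies of
\[
X:=\sum_{k\geq1}\beta^{k-1}\I_k(\Psi_k).
\]

For a bounded continuous functional $\Phi$, it follows that $\E[\Phi(X_n)\mid w]$ has mean tending to $\E\Phi(X)$ and second moment
\[
\E[\Phi(X_n)\Phi(X_n')]\to(\E\Phi(X))^2 .
\]
It therefore converges in probability to $\E\Phi(X)$. Using a countable convergence-determining family, we see that the Prokhorov distance between the conditional law of $X_n$ given $w$ and the law of $X$ tends to zero in probability. Let $\mathcal G_n$ be the set of words for which this distance is at most $\epsilon_n$, where $\epsilon_n\to0$ slowly enough that $\P(w\in\mathcal G_n)\to1$.

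If $\beta>0$, then $1+\beta X=\Z_\beta$. If $\beta=0$, then $X=\I_1(\Psi_1)$ is a centred Gaussian process with independent increments and variance
\[
\int_0^t\frac{ds}{2\sqrt{\pi s(1-s)}}=\pi^{-1/2}\arcsin\sqrt t .
\]
This proves (i) and the convergence in (ii).

\subsubsection{The limit is neither normal nor log-normal}

Let $\beta>0$ and $\Z:=\Z_\beta(1)$. This variable has mean one and is not constant. It is nonnegative, being a limit of nonnegative variables. By convergence of types, no subsequence of $Z$ is asymptotically normal.

Suppose that $(\log Y-a_n)/b_n$ converges to $N(0,1)$ along a subsequence. The distribution functions then converge uniformly, so the log-normal laws with parameters $(a_n,b_n^2)$ converge to the law of $\Z$. The parameters must stay bounded, since $\Z$ charges a compact subset of $(0,\infty)$. As $\Z$ is not constant, it is log-normal. In particular,
\begin{equation}\label{e:lognormal}
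\log\|\Z\|_{L^k}=O(k)\qquad\text{as }k\to\infty .
\end{equation}

For a bounded $h\in L^2([0,1]\times\R)$, put $\mathcal E(h):=\exp(\mathbb W(h)-\frac12\|h\|_2^2)=1+\sum_{l\geq1}\I_l(h^{\otimes l})_1$. If $\mathbf b$ is a standard Brownian bridge, the isometry of Wiener integrals and H\"older's inequality give, for $k\geq2$,
\[
\E\exp\Bigl(\beta\int_0^1h(t,\mathbf b_t)\,dt\Bigr)=\E[\Z\,\mathcal E(h)]\leq\|\Z\|_{L^k}\exp\Bigl(\frac{\|h\|_2^2}{2(k-1)}\Bigr).
\]
Take $h(t,x):=\lambda\one_{\{|x|\leq k^{-1/2}\}}$ with $\lambda:=\beta(k-1)\sqrt k/2$. The classical small ball bound $\P(\sup_t|\mathbf b_t|\leq k^{-1/2})\geq e^{-Ck}$ yields
\[
\log\|\Z\|_{L^k}\geq\beta\lambda-Ck-\frac{\lambda^2}{(k-1)\sqrt k}=\frac{\beta^2}{4}(k-1)\sqrt k-Ck .
\]
This contradicts \eqref{e:lognormal} and completes the proof of Theorem \ref{thm:typical}. \qed

\begin{thebibliography}{DKP22}

\bibitem[ACQ11]{ACQ} G. Amir, I. Corwin and J. Quastel. Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions. {\it Comm. Pure Appl. Math.} 64 (2011), 466--537.

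\bibitem[AKQ14]{AKQ} T. Alberts, K. Khanin and J. Quastel. The intermediate disorder regime for directed polymers in dimension $1+1$. {\it Ann. Probab.} 42 (2014), 1212--1256.

\bibitem[Bil99]{Bil} P. Billingsley. {\it Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem[CSZ17]{CSZ} F. Caravenna, R. Sun and N. Zygouras. Polynomial chaos and scaling limits of disordered systems. {\it J. Eur. Math. Soc.} 19 (2017), 1--65.

\bibitem[DD03]{DD} I. Daubechies and R. DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. {\it Ann. of Math.} 158 (2003), 679--710.

\bibitem[dJ87]{dJ87} P. de Jong. A central limit theorem for generalized quadratic forms. {\it Probab. Theory Related Fields} 75 (1987), 261--277.

\bibitem[dJ90]{dJ90} P. de Jong. A central limit theorem for generalized multilinear forms. {\it J. Multivariate Anal.} 34 (1990), 275--289.

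\bibitem[DKP22]{DKP} C. D\"obler, M. Kasprzak and G. Peccati. The multivariate functional de Jong CLT. {\it Probab. Theory Related Fields} 184 (2022), 367--399.

\bibitem[DP17]{DP} C. D\"obler and G. Peccati. Quantitative de Jong theorems in any dimension. {\it Electron. J. Probab.} 22 (2017), no.~2.

\bibitem[DSV12]{DSV} M. Drmota, W. Szpankowski and K. Viswanathan. Mutual information for a deletion channel. {\it Proc. IEEE Int. Symp. Inform. Theory}, 2012.

\bibitem[FSV06]{FSV} P. Flajolet, W. Szpankowski and B. Vall\'ee. Hidden word statistics. {\it J. ACM} 53 (2006), 147--183.

\bibitem[HL96]{HL} T. Hwa and M. L\"assig. Similarity detection and localization. {\it Phys. Rev. Lett.} 76 (1996), 2591--2594.

\bibitem[JP26]{JP} R. Jeong and F. Pernice. The random subsequence model and uniform codes for the deletion channel. Preprint, 2026.

\bibitem[JS21]{JS} S. Janson and W. Szpankowski. Hidden words statistics for large patterns. {\it Electron. J. Combin.} 28 (2021), no.~2, Paper 2.36.

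\bibitem[O'D14]{OD} R. O'Donnell. {\it Analysis of Boolean Functions}. Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
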